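\documentclass[12pt,oneside]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\pa}{\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ft}{\widetilde{f}}
\newcommand{\gt}{\widetilde{g}}
\newcommand{\Dt}{\widetilde{\Delta}}
\newcommand{\nt}{\widetilde{\nabla}}
\newcommand{\cM}{\mathcal{M}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\title[A Short Proof of Juhl's Formulae]{A Short Proof of Juhl's Formulae
for GJMS Operators and $Q$-curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}\label{intro}

The conformally covariant powers of the Laplacian constructed in
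\cite{GJMS} and the associated $Q$-curvatures of Branson \cite{B} become
very complicated as their order grows.  Using the residue families of
\cite{J1}, Juhl \cite{J2}, \cite{J3} found four formulae which describe
their structure in every order.  Fefferman and Graham \cite{FG2} then
derived these from the ambient construction by reducing them to several
substantial combinatorial identities.  This note gives a short proof of all
four formulae in which no combinatorial sum has to be evaluated.  Juhl's
coefficients appear, already in product form, upon iterating two linear
relations.

We begin with notation.  Let $(M,g)$ be a pseudo-Riemannian manifold of any
signature and of dimension $n\geq 3$.  Fix a Poincar\'e metric
$g_+=r^{-2}(dr^2+h_r)$ in normal form relative to $g$, as in \cite{FG1}.
Thus $h_r$ is a smooth family of metrics on $M$, even in $r$, with $h_0=g$.
The tensor $\Ric(g_+)+ng_+$ vanishes to infinite order at $r=0$ for $n$
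odd.  For $n$ even it is $O(r^{n-2})$, and its $r^{n-2}$ coefficient has
zero tangential trace.  Writing $\delta$ for the divergence of $g$, put
\begin{equation}\label{WU}
W=\left(\frac{\det h_r}{\det g}\right)^{1/4},\qquad
U=\frac{\left[\pa_r^2-(n-1)r^{-1}\pa_r+\delta(h_r^{-1}d)\right]W}{W},
\end{equation}
and $\cM=\delta(h_r^{-1}d)-U$.  We always regard these as functions of
$$
s=r^2/4,
$$
and a prime denotes $\pa_s$.  The Taylor expansions
\begin{equation}\label{MW}
\cM=\sum_{a\geq 1}\frac{s^{a-1}}{(a-1)!^2}\,\cM_{2a},\qquad
W=1+\sum_{a\geq 1}2^{2a}W_{2a}\,s^a
\end{equation}
define differential operators $\cM_{2a}$ of order at most two and functions
$W_{2a}$ on $M$.

The ambient metric on $\R_+\times M\times(-\ep,\ep)$ is
$2\rho\,dt^2+2t\,dt\,d\rho+t^2h$, where $\rho=-2s$ and $h=h_r$.  In our
variables it reads
\begin{equation}\label{ambient}
\gt=-4s\,dt^2-4t\,dt\,ds+t^2h .
\end{equation}
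Let $\Dt$ be its Laplacian, the divergence of the gradient.  The GJMS
operators and the $Q$-curvatures are defined by
\begin{equation}\label{PQ}
P_{2N}f=\Dt^N(t^{N-n/2}\ft)\big|_{s=0,\,t=1},\qquad
P_{2N}1=(-1)^N\Big(\frac n2-N\Big)Q_{2N},
\end{equation}
where $\ft$ is any extension of $f\in C^\infty(M)$ to $M\times(-\ep,\ep)$.
For $N=n/2$ one obtains $Q_{2N}$ by continuation in the dimension.

A composition of $N$ is a list $I=(I_1,\ldots,I_k)$ of positive integers
with sum $|I|=N$.  Denote its partial sums by $\si_i=I_1+\cdots+I_i$, and
abbreviate $c_a=a!(a-1)!$.  Juhl's coefficients are
\begin{equation}\label{nm}
\begin{split}
n_I&=(N-1)!^2\prod_{i=1}^k\frac{1}{(I_i-1)!^2}
\prod_{i=1}^{k-1}\frac{1}{\si_i(N-\si_i)},\\
m_I&=(-1)^{k+1}c_N\prod_{i=1}^k\frac{1}{c_{I_i}}
\prod_{i=1}^{k-1}\frac{1}{I_i+I_{i+1}}.
\end{split}
\end{equation}
In particular $n_{(N)}=m_{(N)}=1$.  We write
$P_{2I}=P_{2I_1}\cdots P_{2I_k}$ and
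$\cM_{2I}=\cM_{2I_1}\cdots\cM_{2I_k}$.  The symbol $(I,a)$ stands for a
composition with last entry $a\geq1$.  Here $I$ may be empty, and then
$P_{2I}$ and $\cM_{2I}$ are the identity.

In the following four theorems $N\geq 1$, with $N\leq n/2$ when $n$ is
even.

\begin{theorem}\label{Pex}{\bf Explicit formula for GJMS operators.}
$$
P_{2N}=\sum_{|I|=N}n_I\cM_{2I}.
$$
\end{theorem}

\begin{theorem}\label{Prec}{\bf Recursive formula for GJMS operators.}
$$
P_{2N}=-\sum_{\substack{|I|=N\\ I\neq(N)}}m_IP_{2I}+\cM_{2N}.
$$
\end{theorem}

\begin{theorem}\label{Qex}{\bf Explicit formula for $Q$-curvatures.}
$$
(-1)^NQ_{2N}=\sum_{|(I,a)|=N}n_{(I,a)}\,a!(a-1)!\,2^{2a}\cM_{2I}(W_{2a}).
$$
\end{theorem}

\begin{theorem}\label{Qrec}{\bf Recursive formula for $Q$-curvatures.}
$$
(-1)^NQ_{2N}=-\sum_{\substack{|(I,a)|=N\\ a<N}}
m_{(I,a)}(-1)^aP_{2I}(Q_{2a})+N!(N-1)!\,2^{2N}W_{2N}.
$$
\end{theorem}

The restriction on $N$ serves only to make the terms independent of the
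choice of $h_r$.  Once $h_r$ is fixed they are defined for every $N$, and we
prove the formulae for every $N$.  So the proof also covers all orders for
Einstein and locally conformally flat metrics in even dimensions, where
$h_r$ has a canonical choice to infinite order.

Our starting point is that of \cite{FG2}.  Conjugation by $W$ turns the
action of $\Dt$ on functions homogeneous of degree $\la-n/2$ in $t$ into
the operator
\begin{equation}\label{L}
L_\la=s\pa_s^2+(1-\la)\pa_s+\cM .
\end{equation}
Let $L_\la$ act on formal power series in $s$ with coefficients in
$C^\infty(M)$, which we call simply series.  We normalize the coefficients
$u_a$ of a series $u$ by
\begin{equation}\label{coeffs}
u=u(0)+\sum_{a\geq1}\frac{s^a}{c_a}\,u_a,\qquad\text{so that}\qquad
u'=\sum_{a\geq1}\frac{s^{a-1}}{(a-1)!^2}\,u_a .
\end{equation}
Define maps from series to functions on $M$ by
\begin{equation}\label{TD}
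T_Nu=L_{2-N}L_{4-N}\cdots L_{N-2}\,u\big|_{s=0},\qquad D_Nu=T_N(u').
\end{equation}
There are $N-1$ factors in $T_N$, so $T_1u=u(0)$.  All four theorems are
instances of the following rule for passing between the $u_a$ and the
$D_au$.

\begin{proposition}\label{main}
For every series $u$ and every $N\geq1$,
\begin{align}
D_Nu&=\sum_{|(I,a)|=N}n_{(I,a)}\,\cM_{2I}(u_a),\label{A}\\
u_N&=\sum_{|(I,a)|=N}m_{(I,a)}\,P_{2I}(D_au).\label{B}
\end{align}
\end{proposition}

The formulae for the operators come from taking $u'=\cM f$, and those for
the $Q$-curvatures from taking $u=W$.  The proposition rests on the identity
\begin{equation}\label{key}
T_NL_\la u=P_{2N}\big(u(0)\big)+(N-\la)D_Nu,
\end{equation}
which does little more than restate the definition of $P_{2N}$.  In
\S\ref{explicit} we apply it to monomials in $s$ and obtain \eqref{A}.  In
\S\ref{recursive} we apply it to solutions of $L_\la u=0$ for integer $\la$
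and obtain \eqref{B}.  The two arguments are independent of one another.

In \cite{FG2} the explicit formulae are obtained by expanding the product
$L_{2-N}\cdots L_N$ and solving a two-index recursion for its coefficients
with the help of Jacobi polynomials.  Chern and Yan \cite{CY} evaluate more
general products by hypergeometric summation.  The recursive formulae are
deduced in \cite{FG2} by inverting the explicit ones.  This uses a summation
identity of Krattenthaler \cite[Lemma~2.1]{J3}, and a further summation for
the $Q$-curvatures.  None of these steps is needed here.

Several ingredients of our proof are known.  The conjugation by $W$ and the
expression $(-1)^NQ_{2N}=T_N(W')$ are due to Fefferman and Graham
\cite{FG2}.  The independence of the extension and the computation in
Lemma~\ref{lead} go back to \cite{GJMS}, where $P_{2N}$ is identified with
the obstruction to harmonic extension.  We include proofs of all of these.
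The recursion in \S\ref{explicit} is the transpose of the one which governs
that harmonic extension after conjugation.  Gong, Kim and Wei \cite{GKW}
have combined the conjugation with harmonic extension in their study of the
second variation of total $Q$-curvature.  The solutions used in
\S\ref{recursive} correspond to formal eigenfunctions of the Laplacian of
$g_+$, which underlie both \cite{GZ} and Juhl's residue families.  Finally,
\S\ref{recursive} was suggested by inverse scattering.  Equation
\eqref{march} below is an operator-valued version of the Marchenko-type
system which Gasymov \cite{Ga} used to recover a potential
$\sum_{a\geq1}q_ae^{iax}$ from its spectral data (see also \cite{E}).  In
this analogy the $\cM_{2a}$ are the coefficients of the potential and the
$P_{2a}$ are the spectral data.  No result from that theory is used.

\section{Explicit Formulae}\label{explicit}

In this section we prove \eqref{key} and \eqref{A}, and we identify the two
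series which give Juhl's formulae.  We start with the conjugation.

\begin{lemma}\label{conj}
For $\la\in\R$ and smooth $u$ independent of $t$,
\begin{equation}\label{conjform}
\Dt\big(t^{\la-n/2}\,W^{-1}u\big)=t^{\la-2-n/2}\,W^{-1}L_\la u .
\end{equation}
In particular, $L_{n/2}W=0$.
\end{lemma}

\begin{proof}
By \eqref{ambient}, the nonzero components of $\gt^{-1}$ are
$$
\gt^{ts}=\gt^{st}=-\frac1{2t},\qquad \gt^{ss}=\frac{s}{t^2},\qquad
\gt^{ij}=\frac{h^{ij}}{t^2},
$$
and the volume density of $\gt$ is $W^2\mu$, where
$\mu=2t^{n+1}dt\,ds\,dv_g$.  Let $\nt$ be the gradient of $\gt$ and set
$A=\dive_\mu\nt$, so that
$$
A\psi=-\frac{\pa_t(t^n\psi')}{2t^{n+1}}-\frac{\pa_t\psi'}{2t}
+\frac{(s\psi')'+\delta(h^{-1}d\psi)}{t^2}.
$$
Then
$$
A(t^{\la-n/2}u)=t^{\la-2-n/2}\big[su''+(1-\la)u'+\delta(h^{-1}du)\big].
$$
Since $\pa_r^2-(n-1)r^{-1}\pa_r=s\pa_s^2+(1-n/2)\pa_s$, the case $\la=n/2$,
$u=W$ gives $AW=t^{-2}UW$.  Therefore
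$$
W^2\Dt(W^{-1}\psi)=\dive_\mu\big(W\nt\psi-\psi\nt W\big)
=WA\psi-\psi AW=W(A-t^{-2}U)\psi .
$$
Taking $\psi=t^{\la-n/2}u$ proves \eqref{conjform}.  The last assertion
follows from $\Dt1=0$.
\end{proof}

\begin{lemma}\label{lead}
If $u=s^{N-1}f+O(s^N)$ with $f\in C^\infty(M)$, then $T_Nu=(N-1)!^2f$.
\end{lemma}

\begin{proof}
For $j\geq1$ we have
\begin{equation}\label{indicial}
L_\la\big(s^jf+O(s^{j+1})\big)=j(j-\la)s^{j-1}f+O(s^j).
\end{equation}
The $i$-th factor of $T_N$ to act has $\la=N-2i$ and meets the exponent
$j=N-i$, so it contributes $i(N-i)$.  The product of these numbers over
$1\leq i\leq N-1$ is $(N-1)!^2$.
\end{proof}

In particular, $T_N$ annihilates $O(s^N)$ and $D_N$ annihilates
$O(s^{N+1})$.  So we need not distinguish smooth functions from their Taylor
series, and both maps may be applied termwise to the infinite sums below.

Take $\ft=W^{-1}u$ in \eqref{PQ} and apply \eqref{conjform} $N$ times.  As
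$W=1$ at $s=0$, the result is
\begin{equation}\label{PT}
P_{2N}\big(u(0)\big)=T_NL_Nu .
\end{equation}
Since $L_\la=L_N+(N-\la)\pa_s$, this proves \eqref{key}.

Implicit in \eqref{PQ}, and so in \eqref{PT}, is the fact that $T_NL_Nu$
depends only on $u(0)$.  For completeness we recall the reason.  From
\eqref{L} one has $L_\la(su)=sL_{\la-2}u+(1-\la)u$.  Moving $s$ to the left
through the $N$ factors of $T_NL_N$ therefore gives
$T_NL_N(su)=\sum_\la(1-\la)T_Nu$, summed over $\la=N,N-2,\ldots,2-N$.  These
values have mean $1$, so the sum vanishes.

\begin{proof}[Proof of \eqref{A}]
Fix $N$ and define operators on $C^\infty(M)$ by $B_jf=T_N(s^{N-1-j}f)$ for
$0\leq j\leq N-1$.  Lemma~\ref{lead} gives $B_0=(N-1)!^2$.  For
$1\leq j\leq N-1$ the series $s^{N-j}f$ vanishes at $s=0$, so by \eqref{PT}
the map $T_N$ annihilates
$$
L_N(s^{N-j}f)=-j(N-j)s^{N-1-j}f
+\sum_{b\geq1}\frac{s^{N-1-j+b}}{(b-1)!^2}\,\cM_{2b}f .
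$$
The terms with $b>j$ are $O(s^N)$, and we conclude that
$$
B_j=\frac1{j(N-j)}\sum_{b=1}^jB_{j-b}\,\frac{\cM_{2b}}{(b-1)!^2}.
$$
Iteration produces one term for each composition $I=(I_1,\ldots,I_k)$ of
$j$, with $b$ as its last entry:
$$
B_j=(N-1)!^2\sum_{|I|=j}
\bigg(\prod_{i=1}^k\frac{1}{(I_i-1)!^2\,\si_i(N-\si_i)}\bigg)\cM_{2I}.
$$
For $j=N-a$, the coefficient of $\cM_{2I}$ here is $(a-1)!^2n_{(I,a)}$ by
\eqref{nm}.  On the other hand, \eqref{coeffs} gives
$D_Nu=\sum_{a=1}^NB_{N-a}u_a/(a-1)!^2$.  This is \eqref{A}.
\end{proof}

Now we specialize $u$.  Given $f\in C^\infty(M)$, first let $u$ be a series
with $u'=\cM f$.  Then $u'=L_af$ for every $a$, so \eqref{MW},
\eqref{coeffs} and \eqref{PT} show that
\begin{equation}\label{first}
u_a=\cM_{2a}f,\qquad D_au=P_{2a}f\qquad (a\geq1).
\end{equation}
With these values \eqref{A} is Theorem~\ref{Pex}.

Next let $u=W$.  We claim that
\begin{equation}\label{second}
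u_a=a!(a-1)!\,2^{2a}W_{2a},\qquad D_au=(-1)^aQ_{2a}\qquad (a\geq1).
\end{equation}
The first equation is \eqref{MW}.  For the second, use $L_{n/2}W=0$ in
\eqref{key} to get
$$
P_{2a}1=\Big(\frac n2-a\Big)D_aW,
$$
compare with \eqref{PQ}, and cancel the factor $n/2-a$.

When $a=n/2$, the continuation in the dimension which defines $Q_n$ amounts
to this same cancellation.  One can also argue in the fixed dimension $n$
from the theorem of Fefferman and Hirachi \cite{FH}, which in our
conventions states that
$$
(-1)^{n/2}Q_n=-\Dt^{n/2}(\log t)\big|_{s=0,\,t=1}.
$$
Indeed, \eqref{conjform} with $u=W$ reads
$\Dt(t^{\la-n/2})=(n/2-\la)t^{\la-2-n/2}W^{-1}W'$.  Differentiating in
$\la$ at $n/2$ gives $-\Dt\log t=t^{-2}W^{-1}W'$.  Then $n/2-1$ further
applications of \eqref{conjform} yield $(-1)^{n/2}Q_n=T_{n/2}(W')$.  Thus
\eqref{second} holds for all $a$, and with these values \eqref{A} is
Theorem~\ref{Qex}.

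\section{Recursive Formulae}\label{recursive}

It remains to prove \eqref{B}, that is, to reconstruct a series $u$ from
$u(0)$ and the functions $D_au$.  We do so by finding series dual to the
$D_a$.

Let $a\geq1$ and $f\in C^\infty(M)$.  For $\la=-a$ the factor $j(j+a)$ in
\eqref{indicial} is nonzero for all $j\geq1$.  Solving order by order, we
obtain a unique series $E_af$, linear in $f$, such that
$$
L_{-a}(E_af)=0,\qquad E_af=f+O(s).
$$

\begin{lemma}\label{taylor}
Every series $u$ satisfies
\begin{equation}\label{expand}
u=u(0)+\sum_{a\geq1}\frac{s^a}{c_a}\,E_a(D_au).
\end{equation}
\end{lemma}

\begin{proof}
Since $s^aE_af=s^af+O(s^{a+1})$, we can choose functions $f_1,f_2,\ldots$
successively so that $u=u(0)+\sum_{a\geq1}s^aE_af_a$.  We identify $f_N$ by
applying $D_N$, which annihilates $u(0)$.

The product rule shows that $L_a(s^av)=s^aL_{-a}v$ for every series $v$.  So
$s^aE_af_a$ lies in the kernel of $L_a$.  It also vanishes at $s=0$, and
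\eqref{key} with $\la=a$ becomes
$$
(N-a)\,D_N(s^aE_af_a)=0 .
$$
Thus only the term $a=N$ contributes.  Its derivative is
$Ns^{N-1}f_N+O(s^N)$, so Lemma~\ref{lead} gives $D_Nu=c_Nf_N$.
\end{proof}

\begin{proof}[Proof of \eqref{B}]
Identity \eqref{key} with $\la=-a$ and $N=b$ shows that
$$
D_b(E_af)=-\frac{P_{2b}f}{b+a}.
$$
Hence Lemma~\ref{taylor}, applied to the series $E_af$ itself, says that
\begin{equation}\label{march}
E_af=f-\sum_{b\geq1}\frac{s^b}{c_b\,(b+a)}\,E_b(P_{2b}f).
\end{equation}
Substitute \eqref{march} repeatedly into \eqref{expand}.  After $N$
substitutions, the terms which still contain some $E_b$ are $O(s^{N+1})$.
So the process converges as a formal series, and it produces one term for
each composition $(I,a)=(I_1,\ldots,I_k,a)$.  Setting $I_{k+1}=a$, we obtain
$$
u=u(0)+\sum_{(I,a)}\frac{(-1)^k\,s^{|I|+a}}{c_a}
\bigg(\prod_{i=1}^k\frac{1}{c_{I_i}\,(I_i+I_{i+1})}\bigg)P_{2I}(D_au).
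$$
If $|I|+a=N$, the factor multiplying $P_{2I}(D_au)$ is $m_{(I,a)}s^N/c_N$ by
\eqref{nm}.  Comparison with \eqref{coeffs} gives \eqref{B}.
\end{proof}

Inserting \eqref{first} and \eqref{second} into \eqref{B}, we find
\begin{align*}
\cM_{2N}&=\sum_{|I|=N}m_IP_{2I},\\
N!(N-1)!\,2^{2N}W_{2N}&=\sum_{|(I,a)|=N}m_{(I,a)}(-1)^aP_{2I}(Q_{2a}).
\end{align*}
Since $m_{(N)}=1$, these are Theorems~\ref{Prec} and \ref{Qrec}.

\end{document}
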